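\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand \n{\mathfrak{n}}
\newcommand \g{\mathfrak{g}}
\newcommand \h{\mathfrak{h}}
\newcommand \q{\mathfrak{q}}
\newcommand \R{\mathbb{R}}
\newcommand \C{\mathbb{C}}
\newcommand \B{\mathcal{B}}
\newcommand \A{\mathcal{A}}
\newcommand \W{\mathcal{W}}
\newcommand \F{\mathbf{F}}
\newcommand \ve{\varepsilon}
\newcommand \id{\mathrm{id}}
\newcommand \ric{\mathrm{ric}}
\newcommand \GL{\mathrm{GL}}
\newcommand \la{\langle}
\newcommand \ra{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
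\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Einstein solvmanifolds with an Einstein derivation\\ of bounded multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikolayevsky's convex hull criterion tells whether a nilpotent Lie algebra is an Einstein nilradical when its
pre-Einstein derivation has simple eigenvalues. We extend it to multiple eigenvalues. The same criterion holds in a
suitable basis of eigenvectors, and for any fixed bound on the multiplicities we construct such a basis in a number
of operations polynomial in the dimension. As an application, under the same bound, we compute the infimum of the
normalized norm of the Ricci operator and a degeneration to an Einstein nilradical on which it is attained.
\end{abstract}

\section{Introduction}
\label{s:intro}

Every homogeneous Einstein manifold of negative scalar curvature is a solvmanifold \cite{BL}, and by the work of
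Heber \cite{He} and Lauret \cite{L1,L2} the study of Einstein solvmanifolds reduces to that of their nilradicals.
The nilpotent Lie algebras which occur, the \emph{Einstein nilradicals}, are those carrying a \emph{nilsoliton} inner
product, one whose Ricci operator is $\ric=c\,\id+\Phi$ with $c<0$ and $\Phi$ a derivation. Up to scale and
conjugation, the only candidate for $\Phi$ is the \emph{pre-Einstein derivation} $\phi$ \cite{N2}. This is a real
diagonalizable derivation such that $\Tr\phi\psi=\Tr\psi$ for all derivations $\psi$. It always exists, has rational
eigenvalues, and is found by linear algebra. It remains to decide whether the inner product exists.

Let $\n$ be a nonabelian nilpotent Lie algebra with a basis $e_1,\dots,e_n$ and structure constants $C_{ij}^k$.
Let $f_1,\dots,f_n$ be the standard basis of Euclidean $\R^n$ and put $\F=\{f_i+f_j-f_k : C_{ij}^k\ne0\}$.
Consider the following condition on the basis of $\n$.
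\begin{itemize}
\item[(C)] \emph{The point of the affine span of $\F$ nearest to the origin belongs to the relative interior of
$\Conv(\F)$.}
\end{itemize}
Condition (C) is tested by a linear program of polynomial size. Nikolayevsky proved that if the eigenvalues of $\phi$
are simple, then $\n$ is an Einstein nilradical exactly when the eigenbasis satisfies (C) \cite[Theorem~1]{N1}; see
also \cite{P}. He later extended this to algebras with a nice basis \cite[Theorem~3]{N2}, and Fern\'andez-Culma
carried it over to other representations \cite{FC}. In these results the basis is known in advance, and only a torus
acts. Multiple eigenvalues bring in a noncommutative group, and the argument breaks down \cite[Remark~2]{N1}. For a
general algebra there is the closed orbit criterion \cite[Theorem~2]{N2} and the algorithmic approach of Jablonski
\cite{J2}, neither of which comes with a polynomial bound.

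We call $\n=\n_1\oplus\dots\oplus\n_p$ a \emph{nice decomposition} if
\begin{enumerate}[(a)]
\item $\phi$ acts on each $\n_i$ as a scalar $\lambda_i$;
\item each $[\n_i,\n_j]$ is contained in one summand;
\item for all $i,k$ there is at most one $j$ with $0\ne[\n_i,\n_j]\subset\n_k$.
\end{enumerate}
Its \emph{width} is $\max\dim\n_i$. A basis of $\n$ is \emph{compatible} with it if it is a union of bases of the
$\n_i$. The eigenspaces of $\phi$ form a nice decomposition, and so do the weight spaces of any split torus of
derivations containing $\phi$. Nice bases give the decompositions of width one (see \cite[Proposition~2.8]{DG}
for~(a)).

By an \emph{operation} we mean an arithmetic operation on two real numbers, a comparison, or finding the roots of a
polynomial whose degree is bounded in terms of the width. Our main result is the following.

\begin{theorem}\label{t:one}
For every $d$ there are a constant $c(d)$ and a procedure with the following property. Given a nonabelian nilpotent
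Lie algebra $\n$ of dimension $n$ and a nice decomposition of width at most $d$, the procedure constructs, in at most
$n^{c(d)}$ operations, a compatible basis such that $\n$ is an Einstein nilradical if and only if this basis
satisfies \emph{(C)}.

In particular, this applies to every algebra whose pre-Einstein derivation has no eigenvalue of multiplicity greater
than $d$.
\end{theorem}

For $d=1$ there is nothing to construct, and we recover \cite[Theorem~1]{N1} and \cite[Theorem~3]{N2}. Already for
$d=2$ the choice of the basis matters (Example~\ref{ex}). As for $d=1$, the bound does not depend on the size of the
structure constants, and the test is exact, including on the boundary of the convex hull.

The same method gives a substitute for the nilsoliton when none exists. Let $\iota(\n)$ be the infimum of
$\Tr\ric^2/(\Tr\ric)^2$ over all inner products on $\n$. The existence of the algebra $\n_0$ below is known from the
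stratification of Kirwan and Ness (see \cite{Ne,FC}); the new part is the bound.

\begin{theorem}\label{t:two}
Under the assumptions of Theorem~\ref{t:one}, one can compute in $n^{c'(d)}$ operations the number $\iota(\n)$ and a
nonabelian Einstein nilradical $\n_0$, lying in the closure of the $\GL(n)$-orbit of $\n$, whose nilsoliton inner
product satisfies $\Tr\ric^2/(\Tr\ric)^2=\iota(\n)$.
\end{theorem}

\begin{remark}
Every nilpotent algebra has a nice decomposition of some width, but our exponent grows with $d$, and no attempt is made
to keep it small. We do not obtain a bound polynomial in $n$ and $d$ simultaneously. Such a bound would cover all
two-step algebras, where one has to decide whether the orbit of a large $3$-tensor is closed; see \cite{FR} for the
obstacles there. Also, we count operations on real numbers and make no claim about bit complexity.
\end{remark}

The proof has two parts. First, we express the failure of the orbit to be closed through one concave function on a
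product of buildings, which is a sum of terms involving at most three summands each. Second, we show how to minimize
convex sums of this kind exactly. Convex optimization on buildings was applied to invariant theory by Hamada and Hirai
\cite{HH}, and semistability of quiver representations is treated in \cite{IOS}. Sums of local submodular functions on
\emph{finite} modular lattices are minimized in \cite{Hi}, whereas our subspaces range over a continuum. The gradient
methods of \cite{BFG} depend on the weight margin, which is exponentially small already for tori \cite{FR}. We borrow
the halving of bounds from Chubanov \cite{Ch}, the multiplicative update from \cite{CMS}, and the idea of replacing
infinitely many alternatives by polynomially many from online learning \cite{BPS}.

Section~\ref{s:pre} collects the facts we use. In Section~\ref{s:proof} we deduce Theorem~\ref{t:one} from a
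minimization result, Proposition~\ref{p:min}, which is proved in Section~\ref{s:min}. Theorem~\ref{t:two} is proved in
Section~\ref{s:deg}.

\section{Preliminaries}
\label{s:pre}

\paragraph{Closed orbits.}
The group $\GL(\n)$ acts on brackets by $g.\mu(X,Y)=g\mu(g^{-1}X,g^{-1}Y)$, and we write $A.\mu$ for the action of its
Lie algebra. In particular, $\id.\mu=-\mu$. In an orthonormal basis,
\begin{equation}\label{eq:ric}
\text{the diagonal of $\ric$ equals }-\tfrac12\sum\nolimits_{i<j,\,k}(C_{ij}^k)^2(f_i+f_j-f_k).
\end{equation}
Moreover, $\Tr(\ric\,\psi)=0$ for all derivations $\psi$. For a diagonalizable derivation $\phi$ with rational
eigenvalues, let $G_\phi$ be the connected reductive group with Lie algebra
$\{A:[A,\phi]=0,\ \Tr A=\Tr\phi A=0\}$. We use the following facts.
\begin{enumerate}[(F1)]
\item If $\phi$ is pre-Einstein, then $\n$ is an Einstein nilradical if and only if $G_\phi.\mu$ is closed
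\cite[Theorem~2]{N2}. For any $\phi$ as above, if $G_\phi.\mu$ is closed, then $\n$ has a nilsoliton inner product
with $\ric\in\Span(\id,\phi)$ \cite[Lemma~1 and its proof]{N2}.
\item The orbit of a real vector under a real reductive algebraic group is closed if and only if its orbit under the
complexification is closed \cite{BHC,Bi}.
\item An orbit of a complex reductive group is closed if and only if the norm has a critical point on it \cite{KN}.
Here the norm is Hermitian and invariant under a maximal compact subgroup.
\item The closure of such an orbit $G.v$ contains a unique closed orbit. The latter contains
$\lim_{t\to\infty}\exp(-tY).v$ for some diagonalizable $Y$ with integer eigenvalues in the Lie algebra of $G$
\cite{Bi,Ke}.
\end{enumerate}

\paragraph{Filtrations.}
A \emph{filtration} $y$ of a complex space $V$ is a family of subspaces $V^{\ge c}=\Span(e_j:a_j\ge c)$, $c\in\R$,
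where $\{e_j\}$ is a basis and the \emph{weights} $a_j$ are real. We say that this basis, and the operator
$Y:e_j\mapsto a_je_j$, \emph{split} $y$. An operator splits $y$ exactly when it preserves each $V^{\ge c}$ and acts as
$c$ on $V^{\ge c}/V^{>c}$. Two such operators are conjugate by an element $1+N$, where $N$ raises the weights.

If $c_1>\dots>c_r$ are the distinct weights and $c_{r+1}=0$, we identify $y$ with the formal sum
$\sum_s(c_s-c_{s+1})[V^{\ge c_s}]=\sum_U y_U[U]$. The subspaces $V^{\ge c_s}$ are the \emph{terms} of $y$, and
$y_U>0$ for the terms $U\ne V$. The \emph{degree} of a subspace $W$ is the sum of the weights of the induced filtration:
\begin{equation}\label{eq:deg}
\deg_yW=\sum\nolimits_U y_U\dim(U\cap W)=\min\Bigl\{\sum\nolimits_{j\in J}a_j:
\text{the $J$-th Pl\"ucker coordinate of $W$ is nonzero}\Bigr\}.
\end{equation}

Any two filtrations $x,y$ are split by a common basis. Their sum, their scalar product
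$\la x,y\ra=\sum x_Wy_U\dim(U\cap W)$ and their distance are computed from the weights in that basis. With this distance
the set $\B(V)$ of filtrations is a CAT(0) space, the product of a line and the cone over the spherical building of $V$
\cite[Chapter~II.10]{BH}. Its geodesics are the segments $(1-t)x+ty$, and convexity refers to them. By \eqref{eq:deg},
the functions $y\mapsto\deg_yW$ and $y\mapsto\la x,y\ra$ are concave. In a CAT(0) space, $\dist^2$ is jointly convex and
\begin{equation}\label{eq:quad}
\dist(x,w)^2+\dist(y,z)^2\le\dist(x,y)^2+\dist(y,w)^2+\dist(w,z)^2+\dist(z,x)^2 .
\end{equation}
If $f$ is convex, $M>0$, and $z$ minimizes $f+M\dist(x,\cdot)^2$, then for all $w$,
\begin{equation}\label{eq:prox}
f(w)+M\dist(x,w)^2\ge f(z)+M\dist(x,z)^2+M\dist(z,w)^2 .
\end{equation}
For these facts see \cite{Ba}.

A function $\chi$ on subspaces is \emph{supermodular} if $\chi(U)+\chi(W)\le\chi(U\cap W)+\chi(U+W)$, and
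\emph{submodular} if $-\chi$ is supermodular. Let $\chi$ be supermodular with finitely many values, and let
$A\subset B$. Consider the upper boundary of the convex hull of the points $(\dim W,\chi(W))$, $A\subset W\subset B$.
Each of its vertices comes from a unique subspace, and these subspaces form a chain. This is the
\emph{Harder--Narasimhan (HN) chain} of $\chi$ on $[A,B]$. The slopes of its successive steps decrease.

\paragraph{Operations.}
We fix $d$. The word \emph{bounded} means bounded in terms of $d$, and the exponents of polynomials may depend on $d$.
By Tarski's theorem, a first-order statement of bounded length with real parameters can be decided, and a witness found,
in a bounded number of operations. Decomposing a complex variety of bounded degree, in a space of bounded dimension, into
irreducible components is a problem of this kind \cite{DS}. We refer to such problems as \emph{bounded tasks}.

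A convex quadratic program with rational data is solvable in polynomial time \cite{KTK}. If it has a finite value, then
this value, some optimal point and some Lagrange multipliers are rational of polynomial binary length.

\section{Proof of Theorem~\ref{t:one}}
\label{s:proof}

\subsection{Closed orbits and filtrations}

In this subsection the width is arbitrary. With a view to Theorem~\ref{t:two}, we let $\phi$ be any diagonalizable
derivation with rational eigenvalues and $\Tr\phi^2=\Tr\phi$, and we fix a decomposition satisfying (a), (b) and (c).
As $\n$ is nonabelian,
\[
b:=\Tr(\id-\phi)=\Tr(\id-\phi)^2>0 .
\]
Put $V_i=\n_i\otimes\C$ and $\q=\bigoplus\mathfrak{gl}(V_i)$. Let $G$ be the connected group with Lie algebra
$\g=\{A\in\q:\Tr A=\Tr\phi A=0\}$. To each triple $e=(i,j,k)$ with $i\le j$ and $0\ne[\n_i,\n_j]\subset\n_k$ we attach
the space $\W_e=\Hom(V_i\otimes V_j,V_k)$, with $\Lambda^2V_i$ in place of $V_i\otimes V_j$ when $i=j$. The bracket
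$\mu=(\mu_e)$ lies in $\W=\bigoplus\W_e$. Let $\W'$ be the sum of the remaining blocks of the space of brackets.

The following lemma is an instance of the arguments of \cite{Ri} and \cite{J1}.

\begin{lemma}\label{l:block}
The orbit $G_\phi.\mu$ is closed if and only if $G.\mu$ is closed.
\end{lemma}
\begin{proof}
By (F2), we may replace $G_\phi$ by its complexification $\tilde G$. Its Lie algebra $\tilde\g$ is the sum of $\g$ and
some of the off-diagonal blocks $\Hom(V_i,V_j)$, $i\ne j$. By (b) and (c), every off-diagonal block maps $\W$ to $\W'$.

Suppose $G.\mu$ is closed, and choose a Hermitian product for which the $V_i$ are orthogonal. A vector of least norm in
$G.\mu$ is then a critical point of the norm on $\tilde G.\mu$, since $\W'\perp\W$. Now apply (F3).

Conversely, suppose $\tilde G.\mu$ is closed. At each point $w$ of the closed set $X=\tilde G.\mu\cap\W$, the tangent
space of $X$ lies in $\tilde\g.w\cap\W=\g.w$. So every $G$-orbit in $X$ is open in $X$, and hence every such orbit is
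closed.
\end{proof}

A point $y\in\prod\B(V_i)$ induces filtrations of $\q$, of $\W$ and of their summands. We call $y$ \emph{admissible} if
$\mu\in\W^{\ge0}$. If $Y\in\q$ splits an admissible $y$, then $\mu_y=\lim_{t\to\infty}\exp(-tY).\mu$ is the part of $\mu$
of weight zero. Put
\[
\ell(y)=\Tr(\phi-\id)Y=\sum\nolimits_i(\lambda_i-1)\deg_yV_i .
\]

Let $\h$ and $I$ be the kernel and the image of the map $\partial:\q\to\W$, $A\mapsto A.\mu$. Let
$H_i\subset\mathfrak{gl}(V_i)$ consist of the $i$-th components of those elements of $\h$ whose earlier components
vanish. Order the triples $e$ and define $I_e\subset\W_e$ from $I$ in the same way. These subspaces are found by Gaussian
elimination. Define the concave function
\begin{equation}\label{eq:s}
s(y)=\sum\nolimits_i\deg_yH_i+\sum\nolimits_e\deg_yI_e .
\end{equation}

\begin{lemma}\label{l:s}
Let $y$ be admissible. Then $s(y)\ge0$, and the following are equivalent:

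\emph{(i)} some element of $\h$ splits $y$;\quad \emph{(ii)} $s(y)=0$;\quad
\emph{(iii)} $\dim\q.\mu_y=\dim\q.\mu$;\quad \emph{(iv)} $\mu_y\in G.\mu$.
\end{lemma}
\begin{proof}
A linear bijection which does not lower the weights does not lower the degree. The space $\h$ has a chain of subspaces
whose successive quotients are mapped in this way onto the $H_i$. So $\deg\h\le\sum\deg H_i$, and similarly
$\deg I\le\sum\deg I_e$. Since $y$ is admissible, $\partial:\q/\h\to I$ is also such a bijection, and $\deg\q=0$. Hence
\[
s(y)\ge\deg\h+\deg I\ge0 .
\]
The last inequality is an equality exactly when $\partial$ is \emph{strict}, that is,
$I\cap\W^{\ge c}=\partial(\q^{\ge c})$ for all $c$. Strictness also means that the associated graded map
$A\mapsto A.\mu_y$ has the same rank as $\partial$. So (ii) implies (iii), and (iii) is equivalent to strictness.

If $\partial$ is strict, then $Y.\mu\in I\cap\W^{>0}$ equals $N.\mu$ for some $N\in\q^{>0}$. Then $Y-N\in\h$ splits $y$,
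which gives (i).

Suppose $Y'\in\h$ splits $y$. All the subspaces and maps above are then $Y'$-invariant, and the degrees are the traces of
$Y'$. So $s(y)$ is the trace of $Y'$ on $\h\oplus I\cong\q$, which is zero. This gives (ii). Moreover, $Y'=gYg^{-1}$ with
$g\in1+\q^{>0}\subset G$. The bracket $g^{-1}.\mu$ is annihilated by $Y$ and has the same part of weight zero as $\mu$,
so it equals $\mu_y$. This gives (iv), which clearly implies (iii).
\end{proof}

\begin{lemma}\label{l:closed}
\emph{1.} The closure of $G.\mu$ contains $0$ if and only if $\ell(y)<0$ for some admissible $y$. If $y$ is admissible
and $\ell(y)=0$, then the closure contains $\mu_y$.

\emph{2.} The orbit $G.\mu$ is closed if and only if there is no admissible $y$ with $\ell(y)\le0$ and $s(y)>0$.
\end{lemma}
\begin{proof}
1. Let $y$ be admissible with $\ell(y)\le0$, and put $c=-\ell(y)/b\ge0$. The operator $Y'=Y-c\,\id+c'\phi$ satisfies
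$\Tr(\phi-\id)Y'=0$ for every $c'$. We can choose $c'$ so that $\Tr Y'=0$; if $\phi=0$, this holds automatically. Then
$Y'\in\g$, and $\exp(-tY').\mu=e^{-ct}\exp(-tY).\mu$ tends to $0$ if $c>0$, and to $\mu_y$ if $c=0$.

Conversely, if $0$ lies in the closure, then (F4) gives $Y\in\g$ for which $\mu\in\W^{>0}$. For small $c>0$ the operator
$Y+c\,\id$ defines an admissible filtration with $\ell=-cb<0$.

2. If the orbit is closed and $y$ is admissible with $\ell(y)\le0$, then $\ell(y)=0$ and $\mu_y\in G.\mu$ by
assertion~1. So $s(y)=0$. If the orbit is not closed, then (F4) gives an admissible $y$ with $\ell(y)=0$ and
$\mu_y\notin G.\mu$, and so $s(y)>0$.
\end{proof}

\subsection{Local functions and the construction of the basis}

Let $V_1,\dots,V_p$ be any complex spaces of dimension at most $d$, and put $\B=\prod\B(V_i)$. A point of $\B$ can be
written as $(\Psi,a)$, where $\Psi$ is a tuple of complete flags refining the filtrations, and $a$ lists the weights in
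nonincreasing order in each factor.

We call $f:\B\to[0,\infty]$ \emph{local} if it is convex, finite at $0$, depends on a bounded number of factors, and is
given by a bounded list of \emph{pieces} $(Z_\sigma,P_\sigma,Q_\sigma)$ as follows: for all $\Psi$ and $a$,
\begin{equation}\label{eq:local}
f(\Psi,a)=\min\{Q_\sigma(a,a'):\ \Psi\in Z_\sigma,\ (a,a')\in P_\sigma\}.
\end{equation}
The minimum is over $\sigma$ and a bounded number of auxiliary real variables $a'$, and $\min\varnothing=\infty$. Here
$Z_\sigma$ is defined by a first-order formula of bounded length with real parameters, $P_\sigma$ is a polyhedron given
by a bounded number of rational inequalities, and $Q_\sigma$ is a nonnegative convex quadratic polynomial with rational
coefficients.

The \emph{size} of a family of local functions is the sum of $p$, the number of functions and the binary length of all
the $P_\sigma$ and $Q_\sigma$. The parameters of the $Z_\sigma$ do not contribute to it.

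\begin{proposition}\label{p:min}
If the functions $f_e$ are local, then $f(y)=|y|^2+\sum_ef_e(y)$ has a unique minimizer on $\B$. It can be found in a
number of operations polynomial in the size, and its weights are rational of polynomial length.
\end{proposition}

We postpone the proof to Section~\ref{s:min} and return to the Lie algebra.

\begin{lemma}\label{l:test}
Suppose the width is at most $d$ and the $\lambda_i$ have polynomial length. Then in polynomially many operations one can
find a real admissible $y$ with $\ell(y)\le0$ and $s(y)>0$, or establish that $G.\mu$ is closed.
\end{lemma}
\begin{proof}
List the subspaces $H_i$ and $I_e$ as $U_1,\dots,U_m$. Introduce real variables $t_1,\dots,t_p$ and $r_1,\dots,r_m$,
regarded as filtrations of one-dimensional spaces, and put $t_0=r_0=0$. Minimize $|y|^2+|t|^2+|r|^2+(1-r_m)^2$ subject to
\[
\mu_e\in\W_e^{\ge0},\qquad t_i\ge t_{i-1}+(\lambda_i-1)\deg_yV_i,\qquad t_p\le0,\qquad r_j\le r_{j-1}+\deg_yU_j .
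\]
In any splitting basis, each constraint is a bounded system of linear inequalities on the weights. By \eqref{eq:deg},
this system depends only on which coordinates of $\mu_e$, or which Pl\"ucker coordinates of $U_j$, vanish. So each
constraint defines a convex cone, and the function equal to $0$ on this cone and to $\infty$ outside it is local.
Proposition~\ref{p:min} therefore applies.

The value at the origin is $1$. If the minimum is smaller, then $r_m>0$, so the minimizer gives an admissible $y$ with
$\ell(y)\le0$ and $s(y)>0$. This $y$ is real, because the minimizer is unique and the problem is invariant under complex
conjugation. Conversely, a small multiple of any admissible $y$ with $\ell(y)\le0$ and $s(y)>0$ gives a value less
than~$1$. It remains to apply Lemma~\ref{l:closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
Let $\phi$ be pre-Einstein. We first refine the decomposition. Suppose some real $A\in\h$ has, on some $\n_i$, two
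eigenvalues with different real parts. The real part of the semisimple component of $A$ is a derivation, and we split
every summand into its eigenspaces. The result is again a nice decomposition. The search for $A$ is a bounded task for
the projection of $\h$ to each $\mathfrak{gl}(V_i)$. After at most $n$ refinements, every real diagonalizable element of
$\h$ is scalar on each summand.

Take any compatible basis and identify diagonal matrices with vectors of $\R^n$. The diagonal derivations form
$\F^\perp$. Hence $\id-\phi\in\Span\F$, and $(\alpha,\id-\phi)=(\alpha,\id)=1$ for all $\alpha\in\F$. These equations
determine the $\lambda_i$ and show that they have polynomial length. They also show that the point of the affine span of
$\F$ nearest to the origin is $\pi=(\id-\phi)/b$.

Condition (C) says that $\pi$ is a linear combination of all the vectors of $\F$ with positive coefficients. By the
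separation theorem, it fails exactly when there is $a\in\R^n$ such that
\begin{equation}\label{eq:sep}
(\alpha,a)\le0\ \text{ for all }\alpha\in\F,\qquad(\pi,a)\ge0,\qquad a\notin\F^\perp .
\end{equation}
For the filtration $y$ with weights $a$, the first two conditions say that $y$ is admissible and $\ell(y)\le0$.

Now apply Lemma~\ref{l:test}. If it returns a filtration $y$, then $\n$ is not an Einstein nilradical, by (F1) and
Lemmas~\ref{l:block} and~\ref{l:closed}. We output a real compatible basis splitting $y$. By Lemma~\ref{l:s} the weights
$a$ of $y$ do not define a derivation. So \eqref{eq:sep} holds and (C) fails.

Otherwise $\n$ is an Einstein nilradical, and we output any basis compatible with the refined decomposition. Let $a$
satisfy the first two conditions of \eqref{eq:sep}. By Lemmas~\ref{l:s} and~\ref{l:closed}, the corresponding real
filtration is split by some $Y\in\h$, and hence also by $\frac12(Y+\overline Y)\in\h$. The latter operator is real
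diagonalizable, so it is scalar on each summand and equals $a$. Thus $a\in\F^\perp$, and (C) holds.
\end{proof}

\begin{example}\label{ex}
Let $v_1,\dots,v_m\in\R^2$ be nonzero vectors with at least three different directions. Define
$\n=\Span(X_1,Y_1,\dots,X_m,Y_m)\oplus\R^2$ by $[X_i,Y_i]=v_i$. The lines $\R X_i$, $\R Y_i$ and the center satisfy (b)
and (c), so the block diagonal part of a derivation is a derivation. Every element of $\h$ is scalar on the center. It
follows that the derivation equal to $\frac{m+2}{m+4}$ on the $X_i,Y_i$, and to twice this number on the center, is
pre-Einstein. We obtain a nice decomposition of width two.

Give the center the weights $c_1>c_2$, with $c_1$ on a line containing $k$ of the $v_i$. The least value of $\ell$ over
the admissible extensions of this filtration is $(m-2k)(c_1-c_2)/(m+4)$, and no extension is split by an element of $\h$.
If $c_1=c_2$, then every admissible extension with $\ell\le0$ is given by a derivation. So $\n$ is an Einstein nilradical
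exactly when each line contains fewer than $m/2$ of the $v_i$ (compare \cite{N3}). For a generic basis of the center,
however, $\F$ does not depend on the $v_i$, the point $\pi$ is its barycenter, and (C) always holds.
\end{example}

\section{Minimization of sums of local functions}
\label{s:min}

We prove Proposition~\ref{p:min} by induction on $\max\dim V_i$. We restrict each filtration to a subset of $\B(V_i)$ on
which the induction hypothesis applies. The restricted minimizer yields an inequality satisfied by the true one.
Lemma~\ref{l:key} below chooses the subsets so that these inequalities accumulate.

\subsection{Cells and cuts}

Let $2\le m=\dim V\le d$. Suppose we are given finitely many closed subsets of bounded degree of the Grassmannians of
proper nonzero subspaces of $V$. We define \emph{cells} recursively. The Grassmannians are cells. If a cell is not
contained in one of the given sets, then the irreducible components of its intersection with that set are cells.

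The dimension drops at each step, so there are at most $d^2$ steps. Hence the cells have bounded degree, their number is
polynomial in the number of sets, and they can be listed in polynomially many operations. Every point $U$ of a cell $Z$
lies in a cell $Z'\subset Z$ which is contained in exactly the same given sets as $U$.

For an irreducible variety $Z$ of subspaces, put $\chi_Z(W)=\min_{U\in Z}\dim(U\cap W)$. This is the value at a generic
$U$, so $\chi_Z$ is supermodular. For a formal sum $u=\sum c_W[W]$ of subspaces, put
\[
u(U)=\sum c_W\dim(U\cap W),\qquad u(Z)=\sum c_W\chi_Z(W),\qquad\kappa(u)=\max\nolimits_Uu(U)\ge0 .
\]
The number $\kappa(u)$ is computed from the cells of the Schubert varieties $\{U:\dim(U\cap W)\ge r\}$, where $W$ occurs
in $u$.

For a unital subalgebra $\A\subset\End V$, let $\Lat\A$ be the lattice of its invariant subspaces. We call $u$ a
\emph{cut for $\A$} if $u\le0$ on $\Lat\A$, and there is a chain $\Gamma\subset\Lat\A$ containing $0$ and $V$ such that
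$u=0$ on $\Gamma$ and $c_W\ge0$ for $W\notin\Gamma$.

\begin{lemma}\label{l:key}
There is a rational $\ve=\ve(d)\in(0,1)$ with the following property. Let $\nu$ be a rational probability distribution
on a finite set of cells. Then one can find, in a number of operations polynomial in the length of $\nu$, a unital
subalgebra $\A\subset\End V$ and an idempotent in $\A$ other than $0$ and $1$, such that every cut $u$ for $\A$ satisfies
\begin{equation}\label{eq:key}
\sum\nolimits_Z\nu_Z\max\bigl(u(Z),-2\kappa(u)/\ve\bigr)\le-\ve\,\kappa(u).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Lambda=6d^4$, $J=d^2+1$, $\eta_j=\Lambda^{-j}$, $\ve'=\eta_J/(5d^2)$ and $\ve=\ve'/d$. Let
\[
\psi=\sum\nolimits_Z\nu_Z\chi_Z,\qquad\theta=\psi(V)/m\ge1/d,\qquad\delta(W)=\theta\dim W-\psi(W).
\]
The function $\delta$ is submodular, and $\delta(0)=\delta(V)=0$. We first construct $\A$ with the following property.
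\begin{itemize}
\item[$(*)$] If $\chi$ is supermodular with finitely many values, $|\chi-\psi|\le\ve'$, and $A\subset B$ belong to
$\Lat\A$, then the HN chain of $\chi$ on $[A,B]$ lies in $\Lat\A$.
\end{itemize}

\emph{Case 1: $\min\delta<-\eta_J$.} The first slope of the HN chain of $\psi$ on $[0,V]$ exceeds $\theta+\eta_J/d$, and
the last one is at most $\theta$. So at some member $W$ of the chain the slope drops by more than $\eta_J/d^2=5\ve'$.
Let $\A$ consist of the operators which preserve $W$ and are scalar on $W$ and on $V/W$. It contains a projection onto
$W$, and $\Lat\A$ consists of the subspaces which contain $W$ or are contained in $W$.

Let $\tau$ be the mean of the two slopes at $W$. The value of $\psi-\tau\dim$ at $W$ exceeds its value at any $U\ne W$ by
more than $2\ve'$. This is clear if $\dim U\ne\dim W$, and otherwise follows from supermodularity applied to $U$ and $W$.
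So $W$ is the only maximizer of $\chi-\tau\dim$. If $A\subset W\subset B$, then $W$ belongs to the HN chain of $\chi$ on
$[A,B]$, and so this chain lies in $\Lat\A$. In the remaining cases the whole interval $[A,B]$ lies in $\Lat\A$.

\emph{Case 2: $\delta\ge-\eta_J$.} Let $\A_j$ be the algebra of the operators preserving all $W$ with
$\delta(W)\le\eta_j$. These algebras increase with $j$, so $\A_j=\A_{j+1}$ for some $1\le j<J$. Put $\A=\A_j$ and
$\eta=\eta_{j+1}$. Then $\delta\ge-\eta$, and
\begin{equation}\label{eq:in}
\delta(W)\le\Lambda\eta\ \Longrightarrow\ W\in\Lat\A .
\end{equation}

To get a converse, extend $\delta$ to subspaces $S\subset V^r$ by putting $\chi_Z(S)=\min_{U\in Z}\dim(U^r\cap S)$. The
extension is submodular, $\GL(r,\C)$-invariant and additive on direct sums. If $S'$ is the projection of $S$ to the last
summand, then submodularity applied to $S$ and $V^{r-1}$ gives
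\begin{equation}\label{eq:proj}
\delta(S)\ge\delta(S\cap V^{r-1})+\delta(S').
\end{equation}
By induction, $\delta\ge-r\eta$ on the subspaces of $V^r$.

Identify $\End V$ with $V^m$ by evaluating operators on a basis. The extension of $\delta$ does not depend on this basis.
In a suitable basis, the stabilizer of a $k$-dimensional subspace $W$ is $W^k\oplus V^{m-k}$. On it, $\delta$ takes the
value $k\delta(W)$. Now $\A$ is the intersection of at most $m^2$ stabilizers of subspaces with $\delta(W)\le\eta$, and
$\delta(S_1\cap S_2)\le\delta(S_1)+\delta(S_2)+m\eta$. Hence $\delta(\A)\le2m^3\eta$. Taking a vector $v\ne0$ as the last
basis vector, we get $\delta(\A v)\le3m^3\eta$ from \eqref{eq:proj}. Every invariant subspace is a sum of at most $m$
subspaces $\A v$, and $\delta(W_1+W_2)\le\delta(W_1)+\delta(W_2)+\eta$. Therefore
\begin{equation}\label{eq:out}
W\in\Lat\A\ \Longrightarrow\ \delta(W)\le4d^4\eta .
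\end{equation}

A member $W$ of the HN chain of $\chi$ on $[A,B]$ lies on or above the chord joining the ends of the polygon. So
$\delta(W)\le\max(\delta(A),\delta(B))+2\ve'$, and $(*)$ follows from \eqref{eq:out} and \eqref{eq:in}.

Suppose $\A$ has no idempotents other than $0$ and $1$. Then it is a local algebra, and its noninvertible elements form a
hyperplane $\A'$. Every element of $\A$ whose image lies in a proper subspace $U$ belongs to $\A'$. Hence
$\psi(\A')=\psi(\A)$, and
\[
-d\eta\le\delta(\A')=\delta(\A)-\theta\le2d^3\eta-1/d .
\]
This is impossible, as $\eta\le\Lambda^{-2}$. So $\A$ contains the required idempotent.

\emph{Computation.} Form the cells of the closed sets $\{W:\chi_Z(W)\ge r\}$, where $Z$ runs over the support of $\nu$.
Every proper nonzero $W$ lies in a cell on which $\psi\ge\psi(W)$, with equality at a generic point. So the generic values
on these cells give $\min\delta$ and the HN chain of $\psi$. Also, each set $\{\delta\le\eta_j\}$ is a union of these
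cells, together with $0$ and $V$. Finding the algebra preserving all the subspaces of one cell is a bounded task, and so
is finding an idempotent.

\emph{Proof of \eqref{eq:key}.} Let $u=\sum c_W[W]$ be a cut with the chain $\Gamma$, and let $\chi$ be as in $(*)$, with
$\chi(0)=0$. Refine each step of $\Gamma$ by the HN chain of $\chi$. We get a chain $0=W_0\subset\dots\subset W_r=V$ in
$\Lat\A$, with slopes $\theta_1,\dots,\theta_r$, and $\theta_j>\theta_{j+1}$ whenever $W_j\notin\Gamma$. Put
$\theta_{r+1}=0$. For any $W$, supermodularity and the definition of the slopes give
\begin{align*}
\chi(W)&=\sum\nolimits_j\bigl(\chi(W\cap W_j)-\chi(W\cap W_{j-1})\bigr)
\le\sum\nolimits_j\bigl(\chi((W\cap W_j)+W_{j-1})-\chi(W_{j-1})\bigr)\\
&\le\sum\nolimits_j\theta_j\bigl(\dim(W\cap W_j)-\dim(W\cap W_{j-1})\bigr)
=\sum\nolimits_j(\theta_j-\theta_{j+1})\dim(W\cap W_j),
\end{align*}
with equality for $W\in\Gamma$. As $c_W\ge0$ outside $\Gamma$, we obtain
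\begin{equation}\label{eq:chi}
\sum\nolimits_Wc_W\chi(W)\le\sum\nolimits_j(\theta_j-\theta_{j+1})\,u(W_j)\le0 .
\end{equation}

Let $\kappa=\kappa(u)=u(U_0)$, and let $\Omega$ be the set of cells with $u(Z)<-2\kappa/\ve$. If $\nu(\Omega)>\ve$, then
the left-hand side of \eqref{eq:key} is at most $\kappa-2\kappa\le-\ve\kappa$. If $\nu(\Omega)\le\ve$, then
$\chi=\sum_{Z\notin\Omega}\nu_Z\chi_Z+\ve\dim(U_0\cap\cdot)$ satisfies $|\chi-\psi|\le\ve d=\ve'$. Now \eqref{eq:chi}
reads $\sum_{Z\notin\Omega}\nu_Zu(Z)\le-\ve\kappa$, and \eqref{eq:key} follows.
\end{proof}

\subsection{Smoothing}

Let $f=|y|^2+\sum f_e$ be as in Proposition~\ref{p:min}. Choose one piece for each $e$ in such a way that the sets
$Z_\sigma$ have a common point. Each such choice gives a convex quadratic program of polynomial size, and $\min f$ is the
least of their finitely many values. So the minimum is attained. The minimizer is unique by strict convexity, and its
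weights are rational of polynomial length. It remains to find it.

For a positive integer $M$, put
\[
\tilde f_e(x)=\min\nolimits_z\bigl(f_e(z)+M\dist(x,z)^2\bigr),\qquad\tilde f(x)=|x|^2+\sum\nolimits_e\tilde f_e(x),
\]
where $z$ and the distance involve only the factors on which $f_e$ depends. The function $\tilde f_e$ is finite and
convex. It is also local. Indeed, if the flags of $x=(\Psi,a)$ and $z=(\Psi_e,a_e)$ are in the relative position given by
a permutation $w$, then $\dist(x,z)=|a-wa_e|$. So $\tilde f_e$ has one piece for each pair $(\sigma,w)$, with $a_e$ among
the auxiliary variables. The point $z$ attaining the minimum is found by a bounded number of quadratic programs and
bounded tasks.

\begin{lemma}\label{l:round}
For a suitable $M$ of polynomial length, the minimizer of $f$ can be obtained from the minimizer of $\tilde f$ in
polynomially many operations.
\end{lemma}
\begin{proof}
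Let $(\Psi,a)$ minimize $\tilde f$. Fix $\Psi$ and the pieces $(\sigma_e,w_e)$ which attain the values
$\tilde f_e(\Psi,a)$, and collect all the weights and auxiliary variables in one vector $\xi$. Then
\[
\min\nolimits_{\xi\in P}\bigl(Q(\xi)+M|R\xi|^2\bigr)=\min\tilde f\le\min f\le f(0),
\]
where $R\xi=(a-w_ea_e)_e$ and $Q\ge0$. The sizes of $P$, $Q$ and $R$ are polynomially bounded independently of $M$. Any
$\xi\in P$ with $R\xi=0$ gives a point of $\B$ at which $f\le Q(\xi)$.

Choose a polynomially bounded $K\ge1$, valid for all choices of pieces, as follows. The number $f(0)$ and the denominator
of $\min f$ are at most $2^K$. If $R$ has no zero on $P$, then $|R\xi|\ge2^{-K}$ on $P$. Otherwise the program
$\min\{Q(\xi):\xi\in P,\ R\xi=0\}$ has a value $q$ with denominator at most $2^K$, and a Lagrange multiplier $\zeta$ with
$|\zeta|\le2^K$.

Take $M=2^{4K}$. The first alternative would give $2^{2K}\le f(0)$, so the second one holds, and
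\[
\min f\le q=\min\nolimits_P\bigl(Q(\xi)+(\zeta,R\xi)\bigr)\le\min\tilde f+\frac{|\zeta|^2}{4M}<\min f+2^{-2K}.
\]
Comparing the denominators, we get $q=\min f$. So a solution of this program gives the minimizer of $f$.
\end{proof}

Fix such an $M$, and let $y^*$ be the minimizer of $\tilde f$. For unital subalgebras $\A_i\subset\End V_i$, let $D_i$ be
the set of filtrations whose terms belong to $\Lat\A_i$. It is a convex cone, since the terms of $x+y$ are sums of
intersections of terms of $x$ and $y$.

Let $x$ minimize $\tilde f$ on $\prod D_i$, and let $z_e$ attain the minimum in $\tilde f_e(x)$. Write $e\ni i$ if $f_e$
depends on the $i$-th factor, and define the formal sums of subspaces
\begin{equation}\label{eq:u}
u_i=M\sum\nolimits_{e\ni i}(z_{e,i}-x_i)-x_i .
\end{equation}
For a filtration $y$ of $V_i$, put $u_i(y)=\sum_Uy_Uu_i(U)$.

\begin{lemma}\label{l:cut}
Each $u_i$ is a cut for $\A_i$, and $2\sum_iu_i(y_i^*)\ge\tilde f(x)-\tilde f(y^*)$.
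\end{lemma}
\begin{proof}
The function $|y|^2+\sum_e(f_e(z_e)+M\dist(y,z_e)^2)$ is at least $\tilde f(y)$, with equality at $x$. So $x_i$ minimizes
$m_i|y|^2-2h_i(y)$ on $D_i$, where
\[
m_i=1+M\,\#\{e\ni i\},\qquad h_i=M\sum\nolimits_{e\ni i}\la z_{e,i},\cdot\ra,\qquad u_i=h_i-m_i\la x_i,\cdot\ra .
\]
Scaling $x_i$ gives $u_i(x_i)=0$. For $y\in D_i$ we have $h_i(x_i+ty)\ge h_i(x_i)+th_i(y)$, and letting $t\to0^+$ gives
$u_i(y)\le0$. In particular, $u_i\le0$ on $\Lat\A_i$, and $u_i(V_i)=0$ because $\pm[V_i]\in D_i$. Now $u_i(x_i)=0$ forces
$u_i$ to vanish on every term of $x_i$. Only these terms and $V_i$ can have negative coefficients in \eqref{eq:u}. So
$u_i$ is a cut.

By \eqref{eq:prox} and \eqref{eq:quad}, for all $y$ and $w$,
\begin{align*}
f_e(w)+M\dist(y,w)^2&\ge\tilde f_e(x)+M\bigl(\dist(z_e,w)^2-\dist(x,w)^2+\dist(y,w)^2\bigr)\\
&\ge\tilde f_e(x)+M\bigl(\dist(z_e,y)^2-\dist(x,y)^2-\dist(z_e,x)^2\bigr)\\
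&=\tilde f_e(x)+2M\sum\nolimits_{i:\,e\ni i}\bigl(\la x_i,y_i\ra-\la z_{e,i},y_i\ra-|x_i|^2+\la z_{e,i},x_i\ra\bigr).
\end{align*}
Minimize over $w$, sum over $e$, and add the inequality $|y|^2\ge|x|^2+2(\la x,y\ra-|x|^2)$. The result is
$\tilde f(y)\ge\tilde f(x)-2\sum_i(u_i(y_i)-u_i(x_i))$, and we take $y=y^*$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:min}}

By Lemma~\ref{l:round}, it suffices to find $y^*$. If all the $V_i$ are lines, then $\tilde f$ is a strongly convex
function on $\R^p$ whose value and gradient at a rational point can be computed. The ellipsoid method approximates $y^*$
to any polynomial number of digits, and continued fractions then recover it exactly \cite{GLS}.

Let $\max\dim V_i\ge2$. Suppose that, whenever $\dim V_i\ge2$, the algebra $\A_i$ contains an idempotent other than $0$
and $1$, with image $V_i'$ and kernel $V_i''$. Then $D_i$ lies in $\B(V_i')\times\B(V_i'')$, which is a convex,
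isometrically embedded subset of $\B(V_i)$. The restrictions of the $\tilde f_e$ to these products are local: one takes a
piece for each old piece and each way of interleaving the weights on $V_i'$ and $V_i''$. The function equal to $0$ on
$D_i$ and to $\infty$ elsewhere is local as well. So \emph{the minimizer $x$ of $\tilde f$ on $\prod D_i$ can be found by
the induction hypothesis}. The bounds implicit in the word ``local'' increase at this step, but there are fewer than $d$
such steps. The lengths of the weights of $x$ and of the $z_e$ are polynomially bounded, independently of the choice of
the $\A_i$.

Let $\rho_i=\sum_{U\ne V_i}(y_i^*)_U$ be the difference between the largest and the smallest weight of $y_i^*$. For some
polynomially bounded $K$, either $\rho_i=0$ or $2^{-K}\le\rho_i\le2^K$. We maintain upper bounds $R_i\ge\rho_i$.
Initially $R_i=2^K$, or $R_i=0$ if $V_i$ is a line. Once $R_i<2^{-K}$, we replace it by $0$. The procedure runs in
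\emph{phases}, each of which either finds $y^*$ or halves a positive $R_i$. So there are at most $p(2K+1)+1$ phases.

A phase consists of $T$ rounds, where $T$ is a perfect square chosen below. In each $V_i$ with $\dim V_i\ge2$ we keep the
cells of the Schubert varieties $\{U:\dim(U\cap W)\ge r\}$, where $W$ occurred in a cut $u_i$ of an earlier round of the
phase. Each cell carries a \emph{mass}, initially $0$. A round goes as follows.
\begin{enumerate}[1.]
\item Add $1$ to the mass of every cell. Normalize the masses in $V_i$ to a distribution $\nu_i$, and let $\A_i$ be given
by Lemma~\ref{l:key}.
\item Find $x$, the cuts $u_i$, and $\omega=\max_iR_i\kappa(u_i)$. If $\omega=0$, output $x$ and stop.
\item Put $v_i=R_iu_i/\omega$ and $k_i=\kappa(v_i)$, so that $\max_ik_i=1$. Multiply the mass of each cell $Z$ in $V_i$
by $1+\gamma g_i(Z)$, where
\[
g_i(Z)=\max\bigl(v_i(Z),-2k_i/\ve\bigr)+\ve k_i,\qquad\gamma=\frac{\ve}{4\sqrt T}.
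\]
\end{enumerate}
If $\omega=0$, then $u_i(y_i^*)\le\rho_i\kappa(u_i)=0$ for all $i$, and Lemma~\ref{l:cut} gives $x=y^*$. So suppose all
$T$ rounds are completed. We mark the data of round $t$ by a second subscript and put $K_i=\sum_tk_{i,t}$.

Let $N$ bound the number of cells in any $V_i$; it is polynomial in $T$ and the size. By \eqref{eq:key}, step~3 does not
increase the total mass in $V_i$. So every mass is at most $TN$, and it is at least $1$ after step~1. We have
$|g_i|\le2/\ve$, and $\log(1+\xi)\ge\xi-\xi^2$ for $|\xi|\le\frac12$. Hence, over any interval of rounds during which a
cell $Z$ is present,
\begin{equation}\label{eq:regret}
\sum\nolimits_tg_{i,t}(Z)\le\frac{\log(TN)}\gamma+\frac{4\gamma T}{\ve^2}=\frac{\sqrt T}\ve\bigl(4\log(TN)+1\bigr).
\end{equation}

Fix a proper nonzero subspace $U\subset V_i$. Choose cells $Z_1\supset Z_2\supset\dots\supset Z_{T+1}\ni U$ such that
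$Z_t$ is defined by the cuts of the rounds before $t$, and $\chi_{Z_t}(W)=\dim(U\cap W)$ for all $W$ occurring in those
cuts. If $Z_{t+1}=Z_t$, then
\[
v_{i,t}(U)=v_{i,t}(Z_t)\le g_{i,t}(Z_t)-\ve k_{i,t}.
\]
The cells are irreducible, so there are at most $d^2$ other rounds. In each of them $v_{i,t}(U)\le1\le2-\ve k_{i,t}$.
Applying \eqref{eq:regret} to the intervals between these rounds, we obtain
\begin{equation}\label{eq:all}
\sum\nolimits_tv_{i,t}(U)\le E-\ve K_i,\qquad\text{where }E=(d^2+1)\frac{\sqrt T}\ve\bigl(4\log(TN)+1\bigr)+2d^2 .
\end{equation}
Choose $T$, polynomial in the size, so that $E\le\ve T/(2p^2)$.

By Lemma~\ref{l:cut}, $\sum_iu_{i,t}(y_i^*)\ge0$ in every round, and the indices with $R_i=0$ contribute nothing to this
sum. Divide by $\omega_t$, sum over $t$, and use \eqref{eq:all} for the terms of $y_i^*$:
\[
0\le\sum_{i:\,R_i>0}\frac{\rho_i}{R_i}\,(E-\ve K_i)\le pE-\ve\sum_{i:\,R_i>0}\frac{\rho_i}{R_i}\,K_i .
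\]
Since $\sum_iK_i\ge T$, we can pick $j$ with $K_j\ge T/p$. Then $R_j>0$ and $\rho_j/R_j\le p^2E/(\ve T)\le\frac12$. We
halve $R_j$ and start the next phase.

All the masses are rational of polynomial length. Thus the procedure makes polynomially many calls to the induction
hypothesis, each of polynomial size, and polynomially many other operations. This completes the proof. \qed

\section{Degenerations to Einstein nilradicals}
\label{s:deg}

The first step below is the optimal degeneration of Kempf and Ness \cite{Ke,Ne}, which Proposition~\ref{p:min} allows us
to compute.

\begin{proof}[Proof of Theorem~\ref{t:two}]
Use Proposition~\ref{p:min} to minimize $|y|^2+t^2+(1-t)^2$ subject to the constraints $\mu_e\in\W_e^{\ge t}$. The
filtration with all weights equal to $-t$ satisfies them, so the minimum is less than $1$ and the minimizer has $t>0$.
Then $y_0=y/t$ has the least norm among the filtrations with $\mu\in\W^{\ge1}$. It is real by uniqueness, and its weights
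$a$ are rational of polynomial length. We show that $\iota(\n)=|y_0|^{-2}$.

Given any inner product on $\n$, choose an orthonormal basis splitting the filtration of $\n$ defined by $y_0$. For this
basis, $(\alpha,a)\le-1$ for all $\alpha\in\F$. By \eqref{eq:ric}, the diagonal of $\ric/\Tr\ric$ lies in $\Conv(\F)$.
The Cauchy--Schwarz inequality now gives $\iota(\n)\ge|y_0|^{-2}$.

Let $Y_0\in\q$ be a real operator splitting $y_0$, and let $\mu_1=\lim_{t\to\infty}e^t\exp(-tY_0).\mu$ be the part of
$\mu$ of weight one. It is nonzero, for otherwise $y_0$ could be scaled down. The operator $\phi_1=\id+Y_0$ is a
derivation of $\mu_1$. Splitting the summands into the eigenspaces of $Y_0$, we get a decomposition satisfying (a), (b)
and (c) for $\mu_1$ and $\phi_1$. From now on $G$, $\q$, $\ell$ and $b$ refer to these data.

Let $Y\in\q$ split a filtration $y$ admissible for $\mu_1$. For small $\tau>0$, all the components of $\mu$ have weight
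at least $1$ with respect to $Y_0+\tau Y$. By the choice of $y_0$, it follows that $\ell(y)=\Tr Y_0Y\ge0$. Taking
$Y=\pm\phi_1$ gives $\Tr\phi_1^2=\Tr\phi_1$, so the lemmas of Section~\ref{s:proof} apply. By Lemma~\ref{l:closed}, the
closure of $G.\mu_1$ does not contain $0$.

Apply Lemma~\ref{l:test} to $\mu_1$. If it returns $y$, then $\ell(y)=0$, and we replace $\mu_1$ by $(\mu_1)_y$, using a
real splitting. The new bracket lies in the closure of $G.\mu_1$, and the dimension of its $\q$-orbit is smaller by
Lemma~\ref{l:s}. After at most $n^2$ such steps we reach a nonzero real bracket whose $G$-orbit is closed. It is obtained
from $\mu$ by successive limits along real one-parameter subgroups, so it defines a nilpotent algebra $\n_0$ in the
closure of the $\GL(n)$-orbit of $\n$.

By Lemma~\ref{l:block} and (F1), the algebra $\n_0$ has a nilsoliton inner product with $\ric\in\Span(\id,\phi_1)$. As
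$\Tr(\ric\,\phi_1)=0$, the operator $\ric$ is proportional to $\id-\phi_1=-Y_0$. Hence
$\Tr\ric^2/(\Tr\ric)^2=1/b=|y_0|^{-2}$. This ratio is a continuous function of the nonzero nilpotent bracket, so
$\iota(\n)\le|y_0|^{-2}$.
\end{proof}

\end{document}
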